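\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact Bounds for Graph Partitions\\ With Prescribed Average Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all integers $d_1,\dots,d_r\ge 2$ and all large $n$, we determine exactly how many edges force an $n$-vertex graph to have a vertex partition into $r$ parts of average degrees at least $d_1,\dots,d_r$. In particular, for two parts of a large graph, the bound $d_1+d_2+2$ of Wang and Wu on the average degree can be lowered to $d_1+d_2+1$ unless both $d_i$ are even. For large graphs we also improve their theorem for every choice of positive real parameters.
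\end{abstract}

\section{Introduction}

All graphs are finite and simple. Given a graph $G=(V,E)$ and $A\subseteq V$, we write $\|A\|$ for the number of edges of $G[A]$. An edge is \emph{incident with} $A$ if at least one of its ends is in $A$. The degree of a vertex $v$ is $d(v)$, and $E(A,B)$ is the set of edges between disjoint sets $A$ and $B$. The fractional part of a real number $x$ is $\{x\}$.

Throughout, $r\ge 2$ and $\s=(s_1,\dots,s_r)$ is a fixed sequence of positive reals. An \emph{$\s$-partition} of a set $U\subseteq V$ is a partition of $U$ into non-empty sets $U_1,\dots,U_r$ with $\|U_i\|\ge s_i|U_i|$ for all $i$. Thus the $i$th part has average degree at least $2s_i$. An $\s$-partition of $G$ is one of $V$. Let $\ex(n,\s)$ be the largest number of edges in an $n$-vertex graph with no $\s$-partition.

Partitions under degree constraints go back to Lov\'asz \cite{Lo66}, who treated the maximum degree. For the minimum degree, Stiebitz \cite{St96} settled a conjecture of Thomassen \cite{Th83} by showing that minimum degree $d_1+d_2+1$ forces a partition into two parts of minimum degrees at least $d_1$ and $d_2$. See \cite{LZ26,MW24} for recent work in this direction.

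The problem for the average degree arose in work of Cs\'oka, Lo, Norin, Wu and Yepremyan \cite{CLNWY} on disconnected minors. Their conjecture was proved by Wang and Wu \cite{WW24}: for all reals $s,t>0$, every non-null graph with $\|V\|\ge(s+t+1)|V|$ has an $(s,t)$-partition. By induction on $r$, a non-null graph has an $\s$-partition whenever
\begin{equation}\label{eq:WW}
\|V\|\ge (s_1+\dots+s_r+r-1)|V|.
\end{equation}
Wang and Wu also showed that their coefficient $s+t+1$ is optimal when $s$ and $t$ are integers. We prove that for large graphs the coefficient in \eqref{eq:WW} can be lowered unless every $s_i$ is an integer, and in that case we find the optimal additive term.

Put
\[
b_i=\lfloor s_i\rfloor,\qquad c=\sum_{i=1}^r s_i,\qquad k=\sum_{i=1}^r(b_i+1)-1,\qquad q_i=k-b_i=\sum_{j\ne i}(b_j+1).
\]
Let $m$ be the largest positive integer such that $1-1/m\le\{s_i\}$ and $1-1/m<s_i$ for all $i$. (The second condition matters only if $s_i<1$.) Finally, put
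\[
\mu=k+1-\frac1m,\qquad \lambda=\max\{c,\mu\}.
\]

\begin{thm}\label{main}
There is a constant $C=C(\s)$ such that every graph with $\|V\|\ge\lambda|V|+C$ has an $\s$-partition. Moreover, if $\mu\ge c$, then $\ex(n,\s)=\mu n+O(1)$.
\end{thm}

\begin{thm}\label{exact}
For all sufficiently large $n$,
\[
\ex(n,\s)\le\min_{1\le i\le r}\left(\binom{q_i}{2}+\big\lceil (q_i+s_i)(n-q_i)\big\rceil\right)-1 .
\]
Equality holds if every $s_i$ is at least $1$ and has fractional part in $\{0,\frac12,\frac23,\frac34,\dots\}$. In particular, equality holds if the prescribed average degrees $2s_i$ are all integers greater than $1$.
\end{thm}

Since $\mu\le k+\min_i\{s_i\}$, we have $\lambda\le c+r-1$, with equality only if all $s_i$ are integers. For example, for large $n$ the number of edges that forces two parts of average degree at least $3$ is exactly $\lceil 7n/2\rceil-6$, where \eqref{eq:WW} asks for $4n$. For average degree at least $4$ it is exactly $5n-12$, where \eqref{eq:WW} asks for $5n$. When all $s_i$ equal $1$, Theorem \ref{exact} gives $\ex(n,\s)=(2r-1)(n-r)$. So it contains, for large $n$, the theorem of Erd\H{o}s and P\'osa \cite{EP62} on the number of edges forcing $r$ disjoint cycles.

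The lower bound in Theorem \ref{main} comes from the following graph, which for $r=2$ and integral $\s$ is the example in \cite{WW24}. Join every vertex of a clique $X$ of size $k$ to every vertex of a forest $F$ of order $n-k$. In any partition into non-empty sets $V_1,\dots,V_r$, some $V_i$ contains only $j\le b_i$ vertices of $X$. With $Z=V_i\setminus X$ we have
\begin{equation}\label{eq:join}
\|V_i\|=\binom j2+j|Z|+\|Z\|.
\end{equation}
Let all components of $F$ have $m$ vertices, except for at most one smaller component. The graph then has $\mu n-O(1)$ edges, and $\|Z\|\le(1-1/m)|Z|$. If $j\ge1$, then $\binom j2<s_ij$ and $j+1-1/m\le s_i$, so $\|V_i\|<s_i|V_i|$. If $j=0$, the same conclusion follows from $1-1/m<s_i$. Hence there is no $\s$-partition.

The condition $\mu\ge c$ says that $\sum_i(1-\{s_i\})\ge 1/m$. By the choice of $m$, some term of this sum is at least $1/(m+1)$. So the condition holds whenever the $s_i$ have equal fractional parts, and it also holds whenever some $s_i$ is an integer.

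When $\mu<c$, we do not determine the optimal coefficient in general. It lies between $\mu$ and $c$, which then differ by less than $1/(m(m+1))$. However, $c$ cannot be omitted from the definition of $\lambda$. Suppose that all the ratios $s_i/(b_i+1)$ have the same value $\theta$. This happens for $\s=(3.4,\,1.7)$, where $\mu=5$ and $c=5.1$. Take $K_{k+1,N}$ with $N=\lceil\theta n\rceil-1$, and add isolated vertices to reach order $n$. In an $\s$-partition, each $V_i$ would need at least, and hence exactly, $b_i+1$ vertices of the side of size $k+1$. It would then need at least $\theta|V_i|$ vertices of the other side, contrary to $N<\theta n$. As $(k+1)\theta=c$, we get $\ex(n,\s)\ge cn-O(1)$.

For integral average degrees, our results have the following consequence.

\begin{cor}\label{cor}
Let $d_1,\dots,d_r\ge2$ be integers, exactly $j$ of which are even. Every sufficiently large graph with average degree at least
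\[
d_1+\dots+d_r+r-1+\max\{j-1,0\}
\]
has a partition into $r$ non-empty parts of average degrees at least $d_1,\dots,d_r$. No smaller real number has this property.
\end{cor}

\begin{proof}
Take $s_i=d_i/2$. Then $m=1$ if $j\ge1$, and $m=2$ if $j=0$. In both cases the displayed number is $2\mu$, and $\mu=q_i+s_i$ for some $i$. As $\binom{q_i}2+\mu(n-q_i)<\mu n$, Theorem \ref{exact} gives the partition. The first example above shows that the bound is optimal.
\end{proof}

Thus, if $d_1,d_2\ge2$ are not both even, Stiebitz's bound $d_1+d_2+1$ is also the right one for the average degree of large graphs. The restriction to large graphs is necessary. Deleting the edges of a $K_5$ from $K_{21}$ leaves average degree greater than $19$. Two parts of average degree at least $9$ would have to be a $10$-clique and a set of $11$ vertices, and the latter would span at most $55-6<99/2$ edges.

The proofs in \cite{CLNWY,WW24} round a fractional partition in two stages. We instead remove the vertices of linear degree and count the components that remain. If there are few, we cut them into connected pieces and distribute the pieces at random. This keeps almost $n$ edges from being cut, which pays for rounding the vertices of linear degree. If there are many, then many of them are small and are attached in the same way, and we are left with an integer allocation problem. The structure in this second case is similar to the fans that Eppstein \cite{Ep10} introduced for minor-closed classes. Kapadia, Norin and Qian \cite{KNQ} divided the attachment set of a fan greedily to find disjoint minors, and Lemma \ref{lem:integer} is a finer division of the same kind.

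\section{A structural version of Theorem \ref{main}}

We begin with a way to extend a partition from a subset to the whole graph. The argument is that of \cite[Section 2]{WW24}, written for $r$ parts.

\begin{clm}\label{extend}
If $U\subseteq V$ has an $\s$-partition and $\|V\|-\|U\|\ge c(|V|-|U|)$, then $V$ has an $\s$-partition.
\end{clm}

\begin{proof}
Let $U_1,\dots,U_r$ be the parts and let $R=V\setminus U$. Then
\[
\sum_{i=1}^r\big(|E(U_i,R)|+\|R\|-s_i|R|\big)\ge\|V\|-\|U\|-c|R|\ge0 .
\]
Choose $i$ for which the summand is non-negative, and add $R$ to $U_i$.
\end{proof}

For $\rho\ge c$, a \emph{$\rho$-core} of $G$ is an inclusion-minimal set $W\subseteq V$ with $\|W\|-\rho|W|\ge\|V\|-\rho|V|$.

\begin{clm}\label{core}
Let $W$ be a $\rho$-core of a graph with no $\s$-partition. Then no proper subset of $W$ has an $\s$-partition, and every non-empty $U\subseteq W$ is incident with more than $\rho|U|$ edges of $G[W]$.
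\end{clm}

\begin{proof}
Every $W'\subsetneq W$ satisfies $\|W'\|-\rho|W'|<\|V\|-\rho|V|\le\|W\|-\rho|W|$. The first inequality and Claim \ref{extend} give the first assertion. Taking $W'=W\setminus U$ gives the second.
\end{proof}

The next theorem describes large cores. It is proved in Section \ref{sec:proof}.

\begin{thm}\label{main2}
For every positive integer $M$ there is an integer $n_1=n_1(\s,M)\ge1$ with the following property. Let $G=(V,E)$ be a graph on $n\ge n_1$ vertices such that
\begin{enumerate}
\item[(1)] $\|V\|\ge\lambda n-M$;
\item[(2)] no proper subset of $V$ has an $\s$-partition;
\item[(3)] every non-empty $U\subseteq V$ is incident with more than $c|U|$ edges.
\end{enumerate}
Then there are a set $X\subseteq V$ with $|X|\le k$ and $M$ components of $G-X$ that are trees. If $|X|=k$, then each of these trees has at most $m$ vertices.
\end{thm}

For a set $X$ of exactly $k$ vertices, an \emph{$X$-tree} is a component of $G-X$ that is a tree on $m$ vertices, each of which is adjacent to all of $X$. An $X$-tree is incident with exactly $km+m-1=\mu m$ edges.

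\begin{fact}\label{fact:tree}
Let $K$ be one of the trees given by Theorem \ref{main2}. Either $|X|=k$ and $K$ is an $X$-tree, or $K$ is incident with at most $\mu|K|-1/m$ edges.
\end{fact}

\begin{proof}
The tree is incident with at most $(|X|+1)|K|-1$ edges. If $|X|<k$, this is at most $\mu|K|-1$. If $|X|=k$, it equals $\mu|K|-(m-|K|)/m$, and each missing edge between $K$ and $X$ lowers the count by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound was shown in the introduction. Let $n_1=n_1(\s,1)$ and $C=n_1^2$. Suppose that $G$ has no $\s$-partition and $\|V\|\ge\lambda|V|+C$. A $\lambda$-core $W$ satisfies $\|W\|\ge\lambda|W|+C$, so $|W|\ge n_1$. By Claim \ref{core}, Theorem \ref{main2} applies to $G[W]$. By Fact \ref{fact:tree}, it yields a tree $K$ incident with at most $\mu|K|\le\lambda|K|$ edges of $G[W]$. This contradicts Claim \ref{core}.
\end{proof}

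To obtain the exact bound, we first show that nearly extremal graphs resemble the first example in the introduction. Fix an integer $z_0\ge\max_i s_i(b_i+1)/(b_i+1-s_i)$. If $|Q|=b_i+1$ and $Z$ is a set of at least $z_0$ common neighbours of $Q$, then
\begin{equation}\label{eq:bip}
\|Q\cup Z\|\ge(b_i+1)|Z|\ge s_i|Q\cup Z|.
\end{equation}

\begin{thm}\label{stability}
Suppose that $\mu>c$. For every positive integer $D$ there is $D'$ such that the following holds. If $G$ has $n\ge D'$ vertices, at least $\mu n-D$ edges and no $\s$-partition, then there is a set $X$ of $k$ vertices such that all but at most $D'$ vertices of $G$ lie in $X$-trees.
\end{thm}

\begin{proof}
Here $O(1)$ denotes a quantity bounded in terms of $\s$ and $D$ only. We first prove a weaker statement.

\smallskip
$(*)$ \emph{For every $M$, if $n$ is large enough, then $G$ has a set $X$ of $k$ vertices with at least $M$ $X$-trees.}
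\smallskip

Let $W$ be a $c$-core of $G$. Then $\|W\|-c|W|\ge(\mu-c)n-D$. So $|W|$ tends to infinity with $n$, and
\begin{equation}\label{eq:W}
\|W\|-\mu|W|\ge(\mu-c)(n-|W|)-D.
\end{equation}
Let $v$ have minimum degree in $G[W]$. By Claim \ref{core} and Theorem \ref{main},
\[
(1-2/|W|)\,\|W\|\le\|W\setminus\{v\}\|<\mu|W|+C,
\]
and hence $\|W\|\le\mu|W|+O(1)$. Now \eqref{eq:W} gives $n-|W|=O(1)$. It follows that $\|V\|-\|W\|\le c(n-|W|)=O(1)$.

By \eqref{eq:W} and Claim \ref{core}, we may apply Theorem \ref{main2} to $G[W]$ with any fixed parameter $M'\ge D$. We obtain a set $X$ and $M'$ trees. Suppose that $m(C+D)$ of them are not $X$-trees of $G[W]$. By Fact \ref{fact:tree} and \eqref{eq:W}, deleting these leaves a set $U\subsetneq W$ with $\|U\|\ge\mu|U|+C$. By Theorem \ref{main} this set has an $\s$-partition, contrary to Claim \ref{core}. So for large $M'$ we have $|X|=k$, and $G[W]$ has $M'-O(1)$ $X$-trees. Only $O(1)$ of them are incident with an edge outside $G[W]$, and the others are $X$-trees of $G$. This proves $(*)$.

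Apply $(*)$ with $M=rz_0+2k$, and let $G'=(V',E')$ be obtained from $G$ by deleting all $X$-trees. Then $\|V\|-\|V'\|=\mu(n-|V'|)$. So $\|V'\|\ge\mu|V'|-D$, and $G'$ has no $\s$-partition by Claim \ref{extend}. It remains to show that $|V'|=O(1)$.

If $|V'|$ is large, then $(*)$ gives a set $X'$ of $k$ vertices with at least $M$ $X'$-trees in $G'$. As $G'$ has no $X$-tree, $X'\ne X$. Choose $Q_1\subseteq X'$ with $|Q_1|=b_1+1$ and $Q_1\not\subseteq X$. Then $|X\setminus Q_1|\ge q_1$, so $X\setminus Q_1$ contains disjoint sets $Q_2,\dots,Q_r$ with $|Q_i|=b_i+1$. Each $Q_i$ has at least $rz_0$ common neighbours outside $X\cup X'$. Add $z_0$ of them to $Q_i$, using no vertex twice. By \eqref{eq:bip} we obtain an $\s$-partition of a set $U$ of $k+1+rz_0$ vertices. For large $n$ we have $\|V\|-\|U\|\ge cn$, and Claim \ref{extend} gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
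For the upper bound, fix $i$ and suppose that $n$ is large, $G$ has no $\s$-partition, and
\begin{equation}\label{eq:exact}
\|V\|\ge\binom{q_i}2+(q_i+s_i)(n-q_i).
\end{equation}
We have $q_i+s_i>c$ and $q_i+s_i=k+\{s_i\}\ge\mu$. On the other hand, $q_i+s_i\le\lambda$ by Theorem \ref{main}. Hence $q_i+s_i=\mu>c$ and $\{s_i\}=1-1/m$.

Let $X$ be given by Theorem \ref{stability}. Choose disjoint sets $Q_j\subseteq X$ with $|Q_j|=b_j+1$ for $j\ne i$, and let $Q$ be their union. For $j\neq i$, form $V_j$ by adding $z_0$ $X$-trees to $Q_j$, using no tree twice. Then $\|V_j\|\ge s_j|V_j|$ by \eqref{eq:bip}. Let $V_i$ be the non-empty set of all remaining vertices.

The set $Q$ is incident with at most $\binom{q_i}2+q_i(n-q_i)$ edges, so \eqref{eq:exact} gives $\|V\setminus Q\|\ge s_i|V\setminus Q|$. Deleting an $X$-tree from $G-Q$ removes $m$ vertices and $b_im+m-1=s_im$ edges. Therefore $\|V_i\|\ge s_i|V_i|$, and $G$ has an $\s$-partition, a contradiction.

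For the lower bound, assume that every $s_i$ is at least $1$ and has fractional part in $\{0,\frac12,\frac23,\dots\}$. Then some $\{s_i\}$ equals $1-1/m$, and every other value of $\{s_i\}$ is at least $1-1/(m+1)$. Put
\[
N=n-k,\qquad a_i=s_ib_i-\binom{b_i}2\ge1,\qquad u=\min_i\big\lceil\{s_i\}N+a_i\big\rceil-1 .
\]
For large $n$ we have $(1-\frac1m)N\le u\le(1-\frac1{m+1})N$, that is, $m(N-u)\le N\le(m+1)(N-u)$. So there is a forest $F$ on $N$ vertices with $N-u$ components, each of order $m$ or $m+1$. It has $u$ edges. Join it completely to a clique $X$ of size $k$. The resulting graph has the required number of edges, because
\[
\binom k2+kN+\{s_i\}N+a_i=\binom{q_i}2+(q_i+s_i)(n-q_i).
\]

We claim that $\|Z\|-\{s_i\}|Z|<a_i$ for all $i$ and all $Z\subseteq V(F)$. If $\{s_i\}\ge1-1/(m+1)$, the left side is at most $0$. If $\{s_i\}=1-1/m$, each component $K$ of $F$ contributes at most $\max\{0,|Z\cap K|/m-1\}\le|K|/m-1$ to it. The total is then at most $u-\{s_i\}N<a_i$, as claimed.

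Now take any partition into $r$ non-empty parts, and choose $V_i$, $j$ and $Z$ as in \eqref{eq:join}. If $j=b_i$, the claim gives $\|V_i\|<s_i|V_i|$. If $1\le j<b_i$, then $\|V_i\|\le\binom j2+(j+1)|Z|<s_i|V_i|$. If $j=0$, then $V_i$ induces a forest and $\|V_i\|<|V_i|\le s_i|V_i|$. So the graph has no $\s$-partition.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:proof}

Let $G=(V,E)$ satisfy conditions (1)--(3) of Theorem \ref{main2}, with $n$ large in terms of $\s$ and $M$. Put $\Lambda=c+r$.

\begin{fact}\label{fact:sparse}
$G$ has no isolated vertex, and $\|V\|\le\Lambda n$.
\end{fact}

\begin{proof}
The first assertion follows from condition (3). For any vertex $v$, condition (2) and the Wang--Wu bound \eqref{eq:WW} give $\|V\setminus\{v\}\|<(c+r-1)(n-1)$. Since $d(v)<n$, the second assertion follows.
\end{proof}

We need two lemmas on sharing weights among the $r$ parts. The first will be used if few components remain after the vertices of large degree are deleted, and the second if many remain. The weight $w(J)$ of a set $J$ is the sum of the weights of its elements.

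\begin{lem}\label{lem:real}
There is $\eta=\eta(\s)\in(0,1)$ with the following property. If $J$ is a finite set with weights in $[0,1]$ and $w(J)\ge\lambda-1-\eta$, then $J$ has disjoint subsets $J_1,\dots,J_r$ with $w(J_i)\ge s_i-1+\eta$ for all $i$.
\end{lem}

\begin{proof}
If all $s_i$ are integers, then $\lambda=c+r-1>c$. So if $\lambda=c$, we may assume that $s_1$ is not an integer.

List $J$ in order of non-increasing weight. For $i=1,\dots,r$ in turn, let $J_i$ be the shortest initial segment of the unused elements, possibly empty, with weight at least $s_i-1+\eta$. This segment exists provided that
\begin{equation}\label{eq:greedy}
\sum_{j<i}w(J_j)\le\lambda-s_i-2\eta,
\end{equation}
and then $w(J_i)\le s_i+\eta$. If $\lambda>c$, then \eqref{eq:greedy} holds at every step once $(r+1)\eta\le\lambda-c$.

Let $\lambda=c$. For small $\eta$, \eqref{eq:greedy} holds for $i=1$. It holds at all later steps if $w(J_1)\le s_1-r\eta$, and we check that this is so for small $\eta$. If $s_1<1$, then $J_1=\emptyset$. If $s_1>1$ and $|J_1|\le b_1$, then $w(J_1)\le b_1<s_1$. Otherwise the last element of $J_1$ is preceded by at least $b_1\ge1$ elements that are at least as heavy, and their total weight is less than $s_1-1+\eta$. Hence
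\[
w(J_1)\le(1+1/b_1)(s_1-1+\eta).
\]
At $\eta=0$ the right side is less than $s_1$, because $s_1-1<b_1$. So in every case it suffices to take $\eta$ small in terms of $\s$.
\end{proof}

\begin{lem}\label{lem:integer}
Let $\ell\ge1$ and $a\ge\ell-1$ be integers. Let $X$ be a finite set with weights in $\{1,\dots,\ell\}$ such that $a+w(X)>c\ell$. Say that $Q\subseteq X$ \emph{serves} $i$ if $a+w(Q)>s_i\ell$, or if $Q=\emptyset$ and $a\ge s_i\ell$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] there are disjoint sets $Q_1,\dots,Q_r\subseteq X$ such that $Q_i$ serves $i$ for all $i$;
\item[(ii)] $a=\ell-1$ and $|X|<k$;
\item[(iii)] $a=\ell-1$, $|X|=k$ and $\ell\le m$.
\end{enumerate}
\end{lem}

\begin{proof}
We build $Q_1,Q_2,\dots$ in turn. Each $Q_i$ starts empty and receives unused elements one at a time, and we stop as soon as it serves $i$. Let $R$ be the set of elements that are unused at the start of step $i$. We use two observations.
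\begin{enumerate}
\item[(a)] If $w(Q_j)\le s_j\ell$ for all $j<i$, then $a+w(R)>(s_i+\dots+s_r)\ell$. So $R$ serves each of $i,\dots,r$.
\item[(b)] If $Q_i$ is empty, or its last element $x$ has weight at most $a$, then $w(Q_i)\le s_i\ell$. Indeed, in the latter case $w(Q_i)\le a+w(Q_i\setminus\{x\})\le s_i\ell$.
\end{enumerate}
If $a\ge\ell$, then (b) always applies, and by (a) all $r$ steps can be completed. So assume that $a=\ell-1$. Call an element \emph{full} if its weight is $\ell$.

Let $u_i=b_i$ if $1-1/\ell>\{s_i\}$ or $1-1/\ell\ge s_i$, and let $u_i=b_i+1$ otherwise. Then
\begin{enumerate}
\item[(c)] every set $Q$ of $u_i$ elements, at least $b_i$ of which are full, serves $i$.
\end{enumerate}
Indeed, if $u_i=b_i+1$, then $a+w(Q)\ge(b_i+1)\ell>s_i\ell$. If $1-1/\ell>\{s_i\}$, then $a+w(Q)=\ell-1+b_i\ell>s_i\ell$. If $1-1/\ell\ge s_i$, then $Q=\emptyset$ and $a\ge s_i\ell$.

We have $\sum_i u_i\le k+1$, and the definition of $m$ gives $\sum_i u_i\le k$ when $\ell>m$. So if (ii) and (iii) fail, then $|X|\ge\sum_iu_i$. We prove (i) under this assumption.

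As long as $R$ contains a non-full element, perform step $i$ as follows. First offer $b_i$ full elements, or all of them if there are fewer, and then offer the non-full elements. If $R$ has at least $b_i$ full elements, the step ends with $|Q_i|\le u_i$, by (c). Otherwise all of $R$ is on offer, and the step ends by (a). Either $Q_i$ consists of at most $b_i$ full elements, or (b) applies. In both cases $w(Q_i)\le s_i\ell$, so (a) remains available.

Suppose that we reach a step $i$ at which $R$ has no non-full element. If $|Q_j|\le u_j$ for all $j<i$, then $|R|\ge u_i+\dots+u_r$, and (c) provides the remaining sets. Otherwise $|Q_j|>u_j\ge b_j$ for some $j<i$. Step $j$ then began with fewer than $b_j$ full elements and used them all. Hence $R=\emptyset$, and by (a) we may take $Q_i=\dots=Q_r=\emptyset$.
\end{proof}

With $\eta$ as in Lemma \ref{lem:real}, put
\[
\eps=\eta/4,\qquad L=2\Lambda/\eps,\qquad h=\lceil r\Lambda/\eps\rceil,
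\]
and fix $\delta>0$ so small that
\begin{equation}\label{eq:delta}
\exp\left(-\frac{\eps^2}{4h^2\Lambda(1+c)^2(L+1)\delta}\right)<\frac1r .
\end{equation}
These constants depend only on $\s$. Let $H=\{v\in V:d(v)>\delta n\}$ and $Y=V\setminus H$. By Fact \ref{fact:sparse}, $|H|\le2\Lambda/\delta$. For $P\subseteq V$, write $d(P)=\sum_{v\in P}d(v)$.

\begin{lem}\label{lem:many}
$G[Y]$ has more than $\eps n$ components.
\end{lem}

\begin{proof}
Suppose not. We first cut $G[Y]$ into connected pieces by a standard procedure (see, for example, \cite[Section 3]{LZ26}). Take a rooted spanning tree of each component. While some vertex and its remaining descendants form a set $P$ with $d(P)\ge L$, choose a deepest such vertex $v$ and detach the subtree on $P$. The subtrees of the children of $v$ have degree sum less than $L$, so $d(P)\le(L+1)d(v)$. At most $2\Lambda n/L=\eps n$ subtrees are detached. In each component at most one tree is left over, and its degree sum is less than $L$.

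The detached and leftover trees form a spanning forest $F$ of $G[Y]$ with at most $2\eps n$ components, which we call \emph{pieces}. Let $e_F$ be the number of edges of $F$. For large $n$,
\begin{equation}\label{eq:forest}
(1-3\eps)n\le e_F\le n,\qquad\text{and}\qquad d(P)\le(L+1)\delta n\ \text{ for every piece }P.
\end{equation}

Next we distribute $H$ and choose probabilities for the pieces. Put $e'=\|Y\|-e_F$. Let $J$ consist of the vertices $x\in H$, with weights $|E(\{x\},Y)|/n$, together with $h-r$ extra elements, each of weight $e'/(hn)\le\eps/r$. By condition (1), for large $n$,
\[
w(J)\ge\frac{\|V\|-\|H\|-e_F}{n}-\eps\ge\lambda-1-2\eps .
\]
Let $J_1,\dots,J_r$ be given by Lemma \ref{lem:real}. Put $H_i=J_i\cap H$ and $p_i=(|J_i\setminus H|+1)/h$. Then $p_i\ge1/h$, $\sum_ip_i\le1$, and
\begin{equation}\label{eq:share}
p_ie'+|E(H_i,Y)|\ge(s_i-1+4\eps)n .
\end{equation}

Independently for each piece, give it label $i$ with probability $p_i$, and no label with the remaining probability. Let $V_i$ be the union of $H_i$ and the pieces with label $i$, and let $f_i=\|V_i\|-s_i|V_i|$. An edge of $F$ or of $E(H_i,Y)$ lies in $V_i$ with probability $p_i$. Any other edge of $G[Y]$ does so with probability at least $p_i^2$. By \eqref{eq:forest} and \eqref{eq:share},
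\[
\mathbb E f_i\ge p_i\big(e_F+p_ie'+|E(H_i,Y)|-s_in\big)-s_i|H|\ge\frac{\eps n}{h}-c|H| .
\]

As $G$ has no isolated vertex, changing the label of a piece $P$ changes $f_i$ by at most $c_P=(1+c)d(P)$. By \eqref{eq:forest} and Fact \ref{fact:sparse},
\[
\sum_Pc_P^2\le2\Lambda(1+c)^2(L+1)\delta n^2 .
\]
The bounded differences inequality \cite{Mc89} states that in this situation $\Pr[f_i\le\mathbb Ef_i-y]\le\exp(-2y^2/\sum_Pc_P^2)$ for all $y>0$. For $y=\eps n/(2h)$ this is less than $1/r$, by \eqref{eq:delta}. So for large $n$ there is an outcome in which
\[
f_i>\frac{\eps n}{2h}-c|H|>2\Lambda\qquad\text{for all }i.
\]
By Fact \ref{fact:sparse}, some vertex $v$ has degree at most $2\Lambda$. The disjoint sets $U_i=V_i\setminus\{v\}$ satisfy $\|U_i\|>s_i|U_i|$, and in particular they are non-empty. They form an $\s$-partition of a proper subset of $V$, contrary to condition (2).
\end{proof}

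\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{lem:many}, at least $\eps n/2$ components of $G[Y]$ have at most $2/\eps$ vertices. The \emph{type} of such a component $K$ consists of its order $\ell$, its number of edges $a$, and the numbers $w(x)=|E(\{x\},K)|$ for $x\in H$. The number of types is bounded in terms of $\s$. So there is a family $\mathcal K$ of $\Omega(n)$ components of a single type $(\ell,a,w)$.

Let $X=\{x\in H:w(x)\ge1\}$. Every member of $\mathcal K$ is a component of $G-X$. We have $a\ge\ell-1$ by connectivity, and $a+w(X)>c\ell$ by condition (3). So Lemma \ref{lem:integer} applies.

Suppose that outcome (i) holds. Form $V_i$ by adding $z\ge1$ members of $\mathcal K$ to $Q_i$, using no member twice. Then
\[
\|V_i\|-s_i|V_i|\ge z\big(a+w(Q_i)-s_i\ell\big)-s_i|Q_i| .
\]
If $Q_i=\emptyset$, the right side is non-negative. Otherwise the coefficient of $z$ is at least $1-\{s_i\ell\}>0$. Since $\ell\le2/\eps$ and $|Q_i|\le2\Lambda/\delta$, some $z$ depending only on $\s$ makes the right side non-negative for all $i$. For large $n$ we have $|\mathcal K|>rz$. So the sets $V_i$ exist and form an $\s$-partition of a proper subset of $V$, contrary to condition (2).

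Hence (ii) or (iii) holds. The members of $\mathcal K$ are therefore trees, $|X|\le k$, and $\ell\le m$ if $|X|=k$. As $|\mathcal K|\ge M$ for large $n$, the proof is complete.
\end{proof}

\end{document}
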